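\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\rad{\operatorname{rad}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\Kb{\mathsf{K}^{\rm b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Brick-finite Hopf algebras in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\tau$-tilting finite basic Hopf algebras over an algebraically closed field of characteristic zero. They are the Nakayama ones, and all others have a hereditary quotient of type $\widetilde{\mathbb A}$. This proves the second brick--Brauer--Thrall conjecture and Demonet's conjecture for basic Hopf algebras in characteristic zero. We extend the classification to three further families, and show that it fails in every positive characteristic.
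\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $K$. An $A$-module is a \emph{brick} if its only endomorphisms are the scalars. A \emph{semibrick} is a set of bricks with no nonzero morphisms between distinct members. By \cite{DIJ}, $A$ has finitely many bricks exactly when it has finitely many basic support $\tau$-tilting modules in the sense of \cite{AIR}, and $A$ is then called \emph{$\tau$-tilting finite}. We consider the following conditions:
\begin{enumerate}
\item[(a)] $A$ is a Nakayama algebra;
\item[(b)] $A$ is representation-finite;
\item[(c)] $A$ is $\tau$-tilting finite;
\item[(d)] every element of $K_0(\proj A)$ is the class of a two-term presilting complex;
\item[(e)] $A$ has finitely many bricks of each dimension;
\item[(f)] all but finitely many bricks $X$ satisfy $\Ext^1_A(X,X)=0$;
\item[(g)] every semibrick is finite.
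\end{enumerate}

One always has (a)$\Rightarrow$(b)$\Rightarrow$(c), and both implications are strict. Condition (c) implies each of (d)--(g), and the four converses are open problems. They are known, respectively, as Demonet's conjecture \cite[Question 3.49]{Demonet}, the second brick--Brauer--Thrall conjecture \cite{Mousavand,STV}, the rigid-brick conjecture (see \cite{MP1}) and Enomoto's semibrick conjecture \cite{Enomoto}. Recently, Asai \cite{Asai} proved (g)$\Rightarrow$(d), and Mousavand and Paquette \cite{MP2} proved (e)$\Rightarrow$(d). The implication (d)$\Rightarrow$(c) is therefore the central one.

We study these problems for Hopf algebras. For group algebras, Hiramae and Kozakai \cite{HK} determined the $\tau$-tilting finiteness of semidirect products of an abelian $p$-group and an abelian $p'$-group. In characteristic zero, a nonsemisimple Hopf algebra which is a symmetric algebra has a singular Cartan matrix \cite{Lorenz}, so it is $\tau$-tilting infinite by \cite{Hiramae}. Symmetry cannot be dropped here, as the Taft algebras show.

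The basic Hopf algebras, that is, the duals of the finite-dimensional pointed Hopf algebras, form a large family whose members need not be symmetric. Their quivers are Cayley graphs \cite{GS,CR}, and Liu and Li \cite{LL} proved that (a) and (b) are equivalent for them. Our first result settles all four conjectures for this family in characteristic zero. For a Hopf algebra $A$ with trivial module $K$, put
\[
w(A):=\sum_{\dim X=1}\dim\Ext^1_A(X,K),
\]
where $X$ runs through the one-dimensional modules.

\begin{maintheorem}\label{main1}
Let $A$ be a finite-dimensional Hopf algebra and $\operatorname{char}K=0$.
\begin{enumerate}
\item If $w(A)\geq2$, then $A$ has a quotient algebra isomorphic to the path algebra of an acyclic quiver of type $\widetilde{\mathbb A}$.
\item If the principal block of $A$ is basic, then each of the conditions {\rm(a)--(g)} is equivalent to $w(A)\leq1$.
\end{enumerate}
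\end{maintheorem}

The group of one-dimensional modules is arbitrary, and the proof uses no classification of Nichols algebras. Its first step is the method of zigzag cycles used in \cite{Adachi,HK}. That method only sees $A/\rad^2A$, which may be $\tau$-tilting finite even when $w(A)=2$; see Example~\ref{ex:27}. In the remaining cases, we construct cycles containing longer paths from products of skew-primitive elements.

Our second result goes beyond basic principal blocks. Recall that $A$ has the \emph{Chevalley property} if tensor products of simple modules are semisimple. The semisimple modules then form a fusion category.

\begin{maintheorem}\label{main2}
Let $A$ be a finite-dimensional Hopf algebra and $\operatorname{char}K=0$. The conditions {\rm(a)--(g)} are equivalent in each of the following cases:
\begin{itemize}
\item $A$ has the Chevalley property and its fusion category of semisimple modules is nilpotent, as happens when $\dim A/\rad A$ is a prime power;
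\item $A$ is a triangular Hopf algebra;
\item $A$ is pointed and its group of group-like elements is abelian of prime power order.
\end{itemize}
\end{maintheorem}

We do not settle the conjectures for arbitrary Hopf algebras, and we do not know whether (c)$\Rightarrow$(b) holds for all Hopf algebras in characteristic zero. In every positive characteristic, this implication fails already for basic Hopf algebras; see Example~\ref{ex:charp}.

In Section~\ref{sec:prelim}, we collect the facts we need on bricks, hereditary quotients and skew-primitive elements. Section~\ref{sec:basic} contains the proof of Theorem~\ref{main1}, first the infinite cases and then the finite ones. In Section~\ref{sec:further}, we reduce Theorem~\ref{main2} to Theorem~\ref{main1}.

\section{Preliminaries}\label{sec:prelim}

Algebras and modules are finite-dimensional, modules are left modules, and they are counted up to isomorphism. The field $K$ is algebraically closed and, except in Example~\ref{ex:charp}, has characteristic zero.

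\subsection{$\tau$-tilting finiteness and bricks}
A complex $U\in\Kb(\proj A)$ concentrated in degrees $-1$ and $0$ is \emph{two-term presilting} if $\Hom(U,U[1])=0$. Its class is $[U^0]-[U^{-1}]\in K_0(\proj A)$.

\begin{theorem}[\cite{AIR,DIJ}]\label{thm:DIJ}
A two-term presilting complex is determined up to isomorphism by its class. Moreover, $A$ is $\tau$-tilting finite if and only if it has finitely many bricks, and in this case {\rm(d)} holds.
\end{theorem}

In particular, (c) implies (d)--(g). The next result is needed only for the last case of Theorem~\ref{main2}.

\begin{proposition}\label{prop:to-d}
Each of {\rm(e)}, {\rm(f)} and {\rm(g)} implies {\rm(d)}.
\end{proposition}
\begin{proof}
For (e), this is the main result of \cite{MP2}, and for (g) it is \cite[Theorem 5.4]{Asai}. By Voigt's lemma, there are finitely many modules without self-extensions in each dimension. Hence (f) implies (e).
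\end{proof}

\subsection{Hereditary quotients}
A Euclidean quiver is always assumed to be acyclic. The Kronecker quiver is included, as type $\widetilde{\mathbb A}_1$.

\begin{lemma}\label{lem:tame}
Suppose that a quotient $\Lambda$ of $A$ is Morita equivalent to the path algebra of a Euclidean quiver. Then $A$ satisfies none of {\rm(a)--(g)}.
\end{lemma}
\begin{proof}
Let $\delta$ be the minimal positive imaginary root. The simple homogeneous $\Lambda$-modules form an infinite semibrick. They all have dimension vector $\delta$ and nonzero self-extensions; see \cite{SS}. These properties persist over $A$, so (e), (f) and (g) fail, and so do (a), (b) and (c).

The functor $\Lambda\otimes_A-$ is full on projective modules, so it preserves two-term presilting complexes. It also induces a surjection $K_0(\proj A)\to K_0(\proj\Lambda)$. Thus (d) passes from $A$ to $\Lambda$.

Identify $K_0(\proj\Lambda)$ with the group of dimension vectors. A two-term presilting complex over $\Lambda$ has the form $M\oplus P[1]$ in the derived category, with $P$ projective, $\Ext^1_\Lambda(M,M)=0$ and $\Hom_\Lambda(P,M)=0$. If its class is $\delta$, then $\underline{\dim}\,M=\delta+\underline{\dim}\,P$ is sincere, so $P=0$. The Euler form now gives $0=\langle\delta,\delta\rangle=\dim\End_\Lambda(M)$, a contradiction. Hence (d) fails.
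\end{proof}

Let $H=A^*$ be the dual coalgebra. Its group-like elements $g$ are the algebra homomorphisms $A\to K$, and we write $K_g$ for the corresponding modules. For group-like elements $g,h$, set
\[
P_{g,h}:=\{x\in H\mid \Delta(x)=g\otimes x+x\otimes h\}.
\]
The matrix $\left(\begin{smallmatrix}g&x\\0&h\end{smallmatrix}\right)$ defines an extension of $K_h$ by $K_g$, and this gives
\begin{equation}\label{eq:ext}
P_{g,h}/K(g-h)\cong\Ext^1_A(K_h,K_g).
\end{equation}
We call $x\in P_{g,h}$ \emph{nontrivial} if $x\notin K(g-h)$.

For a finite acyclic quiver $Q$, let $KQ^c$ be the path coalgebra, which is dual to the path algebra $KQ$. The coproduct of a path is the sum of its decompositions into an initial and a terminal part. We use the following standard criterion.

\begin{lemma}\label{lem:onto}
Let $\varphi\colon KQ^c\to H$ be a coalgebra homomorphism which is injective on vertices. Suppose that, for all vertices $i,j$, the images of the arrows $i\to j$ are linearly independent modulo $K(\varphi(i)-\varphi(j))$. Then the dual homomorphism $A\to KQ$ is surjective.
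\end{lemma}
\begin{proof}
Let $B$ be the image and $J=\rad KQ$. The simple $KQ$-modules are pairwise nonisomorphic over $B$, so $B+J=KQ$. Hence $B$ contains a complete set of primitive orthogonal idempotents $e_i$ of $KQ$.

If $B\cap J$ does not map onto $J/J^2$, then some nonzero linear form on a space $e_i(J/J^2)e_j$ vanishes on the image of $e_i(B\cap J)e_j$. It defines a nonsplit extension of simple $KQ$-modules which splits over $B$. By \eqref{eq:ext}, this contradicts the hypothesis. Thus $B+J^2=KQ$, and therefore $B=KQ$.
\end{proof}

\subsection{Skew-primitive elements}
From now on, $A$ is a Hopf algebra. Then $A$ is self-injective, and the tensor product of a projective module with any module is projective. The group-like elements of $H=A^*$ form a finite group $\Gamma$. Left and right multiplication by an element of $\Gamma$ are coalgebra automorphisms of $H$, so they preserve nontriviality. By \eqref{eq:ext},
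\[
w(A)=\sum_{a\in\Gamma}\dim P_{1,a}/K(1-a).
\]

The next two facts are well known; see \cite{AS}.

\begin{lemma}\label{lem:eigen}
Suppose that $P_{1,a}$ has a nontrivial element, and let $C$ be an abelian subgroup of $\Gamma$ containing $a$. There are a nontrivial $x\in P_{1,a}$ and a character $\chi$ of $C$ such that
\[
gxg^{-1}=\chi(g)x\quad(g\in C),\qquad \chi(a)\neq1.
\]
In particular, $a\neq1$.
\end{lemma}
\begin{proof}
Conjugation by $C$ on $P_{1,a}$ is diagonalizable, so there is an eigenvector $x$ outside $K(1-a)$. If $\chi(a)=1$, then $a$ and $x$ generate a commutative Hopf subalgebra. By Cartier's theorem, it is the algebra of functions on a finite group. Its comodules are semisimple by Maschke's theorem. Hence the extension defined by $x$ splits, a contradiction.
\end{proof}

Put $q=\chi(a)$ and let $N\geq2$ be its order. For $0\leq n<N$, the $q$-factorial $(n)_q!$ is nonzero, and we set $x^{(n)}:=x^n/(n)_q!$. Since $(x\otimes a)(1\otimes x)=q(1\otimes x)(x\otimes a)$, the quantum binomial formula gives
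\[
\Delta(x^{(n)})=\sum_{k=0}^n x^{(k)}\otimes x^{(n-k)}a^k.
\]
Therefore, for any $g\in\Gamma$, the elements
\begin{equation}\label{eq:cij}
c_{ij}:=g\,x^{(j-i)}a^i\qquad(0\leq i\leq j<N)
\end{equation}
satisfy
\begin{equation}\label{eq:mult}
\Delta(c_{ij})=\sum_{k=i}^j c_{ik}\otimes c_{kj},\qquad \varepsilon(c_{ij})=\delta_{ij}.
\end{equation}
Here $c_{ii}=ga^i$, and each $c_{i,i+1}=gxa^i$ is nontrivial.

\section{Hopf algebras with basic principal block}\label{sec:basic}

In this section, we prove Theorem~\ref{main1}. We give two constructions of hereditary quotients and show that they cover all cases with two distinct weights. We then treat the case $w(A)\leq1$.

\subsection{$\tau$-tilting infinite cases}
Let $a\neq b$ be elements of $\Gamma$ with nontrivial elements $x\in P_{1,a}$ and $y\in P_{1,b}$. Assume that $axa^{-1}=qx$ and $byb^{-1}=q'y$, where $q$ and $q'$ have orders $N\geq2$ and $N'\geq2$.

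We consider words in two letters $\alpha$ and $\beta$. The \emph{value} of a word is the element of $\Gamma$ obtained by substituting $a$ for $\alpha$ and $b^{-1}$ for $\beta$.

\begin{definition}
A word is \emph{admissible} if it begins with $\alpha$, ends with $\beta$, and contains neither $N$ consecutive letters $\alpha$ nor $N'$ consecutive letters $\beta$.
\end{definition}

\begin{lemma}\label{lem:cycle}
Let $u$ be an admissible word of length $m$ and value $t$, and let $p_i$ be the value of its prefix of length $i$. If the cosets
\[
\langle t\rangle p_0,\ \langle t\rangle p_1,\ \ldots,\ \langle t\rangle p_{m-1}
\]
are pairwise distinct, then $A$ has a hereditary quotient of type $\widetilde{\mathbb A}$.
\end{lemma}
\begin{proof}
Let $k$ be the order of $t$ and $n=km$. Denote by $g_i$ the value of the prefix of length $i$ of the admissible word $u^k$. Then $g_n=g_0=1$. The elements $g_0,\ldots,g_{n-1}$ are the $t^jp_i$ with $0\leq j<k$ and $0\leq i<m$, so they are pairwise distinct. Moreover $n\geq3$, since $n=2$ would give $ab^{-1}=1$.

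Define a quiver $Q$ with vertex set $\mathbb Z/n$. If the $i$th letter of $u^k$ is $\alpha$, draw an arrow $i-1\to i$. If it is $\beta$, draw an arrow $i\to i-1$. Both letters occur, so $Q$ is acyclic of type $\widetilde{\mathbb A}_{n-1}$. It has no multiple arrows. Label the vertex $i$ by $g_i$.

The maximal paths of $Q$ correspond to the maximal runs of equal letters. A run of letters $\alpha$ gives a path whose labels are $g,ga,\ldots,ga^r$, for some $g\in\Gamma$ and $r<N$. Send its subpath from $ga^i$ to $ga^j$ to the element $c_{ij}$ of \eqref{eq:cij}. A run of letters $\beta$ gives a path whose labels are $g,gb,\ldots,gb^r$ with $r<N'$, and we use $gy^{(j-i)}b^i$ in the same way.

Every path of positive length lies in exactly one maximal path, and every vertex is sent to its label. We thus obtain a linear map $KQ^c\to H$. It is a coalgebra homomorphism by \eqref{eq:mult}, and it sends arrows to nontrivial elements. Lemma~\ref{lem:onto} applies.
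\end{proof}

We shall usually verify the hypothesis in a quotient group. If $\pi$ is a homomorphism defined on $\langle a,b\rangle$, it is enough that
\begin{equation}\label{eq:test}
\pi(t)\text{ is trivial and }\pi(p_0),\ldots,\pi(p_{m-1})\text{ are pairwise distinct.}
\end{equation}

\begin{lemma}\label{lem:square}
Suppose that $C=\langle a,b\rangle$ is abelian and acts on $x$ and $y$ by conjugation through characters $\chi$ and $\psi$. If $ab\neq1$ and $\chi(b)\psi(a)\neq1$, then $A$ has a hereditary quotient of type $\widetilde{\mathbb A}_3$.
\end{lemma}
\begin{proof}
The elements $1,a,b,ab$ are pairwise distinct. For $z\in H$, put $\overline\Delta(z):=\Delta(z)-1\otimes z-z\otimes ab$. From $ay=\psi(a)ya$ and $bx=\chi(b)xb$, we get
\[
\overline\Delta(xy)=\psi(a)\,x\otimes ya+y\otimes xb,\qquad
\overline\Delta(yx)=x\otimes ya+\chi(b)\,y\otimes xb.
\]
The determinant $\psi(a)\chi(b)-1$ is nonzero. Hence there are linear combinations $z_1,z_2$ of $xy$ and $yx$ with
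\[
\overline\Delta(z_1)=x\otimes ya,\qquad\overline\Delta(z_2)=y\otimes xb.
\]
Let $Q$ be the square formed by the paths $1\to a\to ab$ and $1\to b\to ab$. Send each vertex to its label, the four arrows to $x$, $ya$, $y$, $xb$, and the two paths of length two to $z_1$, $z_2$. This coalgebra homomorphism satisfies the hypotheses of Lemma~\ref{lem:onto}.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $w(A)\geq2$, then $A$ has a hereditary quotient of type $\widetilde{\mathbb A}$.
\end{proposition}
\begin{proof}
If $\dim P_{1,a}/K(1-a)\geq2$ for some $a$, then $a\neq1$ by Lemma~\ref{lem:eigen}, and Lemma~\ref{lem:onto} gives the Kronecker algebra as a quotient. Otherwise, there are $a\neq b$ such that $P_{1,a}$ and $P_{1,b}$ have nontrivial elements.

If $a\notin\langle ab^{-1}\rangle$, choose $x$ and $y$ by applying Lemma~\ref{lem:eigen} to $\langle a\rangle$ and $\langle b\rangle$. Then Lemma~\ref{lem:cycle} applies to the word $\alpha\beta$.

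We may therefore assume that $C:=\langle a,b\rangle=\langle ab^{-1}\rangle$ is cyclic. Apply Lemma~\ref{lem:eigen} to $C$ to choose $x$ and $y$, with characters $\chi$ and $\psi$. Thus $N$ and $N'$ are the orders of $\chi(a)$ and $\psi(b)$. We first record two situations in which we are done.

\begin{enumerate}
\item[(i)] \emph{There is a homomorphism $\pi\colon C\to\mathbb Z/r$ with $r\leq N$, $\pi(a)=1$ and $\pi(b)\neq0$.} Write $\pi(b)=i$ with $1\leq i<r$. The word $\alpha^i\beta$ is admissible. Its value maps to $0$, and its proper prefixes map to $0,1,\ldots,i$. So \eqref{eq:test} holds.
\item[(ii)] \emph{There is a homomorphism $\pi\colon C\to\mathbb Z/r$ with $r\leq N'$, $\pi(b)=1$ and $\pi(a)\neq0$.} Write $\pi(a)=i$ with $1\leq i<r$, and use $\alpha\beta^i$. Its proper prefixes map to $0,i,i-1,\ldots,1$.
\end{enumerate}

Assume that neither (i) nor (ii) holds. Then $ab\neq1$, since otherwise $\chi$, whose image would be generated by $\chi(a)$, gives (i). By Lemma~\ref{lem:square}, we may also assume that
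\begin{equation}\label{eq:commute}
\chi(b)\psi(a)=1.
\end{equation}
For a prime $\ell$, write $C_\ell$ for the Sylow $\ell$-subgroup of $C$, and $g_\ell$ for the $\ell$-component of $g\in C$. Taking $\ell$-components in \eqref{eq:commute} gives $\chi(b_\ell)\psi(a_\ell)=1$.

Choose a prime $\ell'$ dividing $N'$, so that $\psi(b_{\ell'})\neq1$. We claim that $a_{\ell'}$ does not generate $C_{\ell'}$. If it does, then $b_{\ell'}$ is a power of $a_{\ell'}$. Hence $\psi(a_{\ell'})\neq1$, and so $\chi(b_{\ell'})\neq1$. The homomorphism $g\mapsto\chi(g_{\ell'})$ is then nontrivial on $b$. Its image is generated by $\chi(a_{\ell'})$, whose order divides $N$. This gives (i), and the claim follows.

The nontrivial cyclic $\ell'$-group $C_{\ell'}$ is generated by $a_{\ell'}$ and $b_{\ell'}$ together, so it is generated by $b_{\ell'}$. Thus there is a homomorphism $C\to\mathbb Z/\ell'$ with $a\mapsto0$ and $b\mapsto1$. Choose a prime $\ell$ dividing $N$. The symmetric argument, using (ii), gives a homomorphism $C\to\mathbb Z/\ell$ with $a\mapsto1$ and $b\mapsto0$. Together they define
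\[
\pi\colon C\longrightarrow\mathbb Z/\ell\times\mathbb Z/\ell',\qquad
\pi(a)=(1,0),\quad\pi(b)=(0,1).
\]
The word $\alpha\,\beta\,\alpha^{\ell-1}\beta^{\ell'-1}$ is admissible, because $\ell\leq N$ and $\ell'\leq N'$. Its value maps to $(0,0)$, and its proper prefixes map to
\[
(0,0),\quad(1,0),\quad(i,-1)\ \ (1\leq i\leq\ell),\quad(0,-j)\ \ (2\leq j\leq\ell'-1).
\]
These elements are pairwise distinct. Hence \eqref{eq:test} holds, and Lemma~\ref{lem:cycle} completes the proof.
\end{proof}

The following example shows that paths of length greater than one are needed.

\begin{example}\label{ex:27}
Let $q$ be a primitive cube root of unity. Let $H$ be the $27$-dimensional Hopf algebra generated by a group-like element $a$ and elements $x\in P_{1,a}$, $y\in P_{1,a^2}$, subject to
\[
a^3=1,\quad x^3=y^3=0,\quad ax=qxa,\quad ay=qya,\quad xy=qyx.
\]
The quiver of $A=H^*$ has three vertices and one arrow in each direction between any two of them. Its separated quiver is a hexagon.

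Over an algebra with radical square zero, the top and the socle of a nonsimple brick have no common composition factor. Thus a brick over $A/\rad^2A$ is supported on a proper part of the hexagon, and $A/\rad^2A$ is $\tau$-tilting finite; compare \cite{Adachi}. Nevertheless, the word $\alpha^2\beta$ gives a hereditary quotient of $A$ of type $\widetilde{\mathbb A}_2$.
\end{example}

\subsection{$\tau$-tilting finite cases}
For basic Hopf algebras, the next result is contained in \cite{LL}. We include a proof which only involves the principal block.

\begin{proposition}\label{prop:finite}
If the principal block of $A$ is basic and $w(A)\leq1$, then $A$ is a Nakayama algebra.
\end{proposition}
\begin{proof}
If $w(A)=0$, then the trivial module is injective, and $A$ is semisimple. Let $w(A)=1$. By duality, the radical of the projective cover $P(K)$ has a one-dimensional top. The same holds for all $P(K_g)\cong K_g\otimes P(K)$. Hence these modules are uniserial of the same length, with one-dimensional composition factors. The minimal projective presentation of $K$ therefore gives an exact sequence
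\[
0\longrightarrow K_d\longrightarrow P_1\longrightarrow P_0\longrightarrow K\longrightarrow0
\]
for some $d\in\Gamma$.

Let $Y$ be a nonprojective simple module. Tensoring the sequence with $Y$ shows that $\Omega^2Y$ is a direct summand of the simple module $Y\otimes K_d$. Since $A$ is self-injective, $\Omega^2Y$ is nonzero, and so it is simple. The projective cover of $\Omega Y$ is the injective envelope of $\Omega^2Y$, and is thus indecomposable.

Consequently, the radical of every indecomposable projective module is zero or has simple top. It follows that all indecomposable projective modules are uniserial. They are also the indecomposable injective modules, so $A$ is a Nakayama algebra.
\end{proof}

Proposition~\ref{prop:infinite} is the first part of Theorem~\ref{main1}. Together with Proposition~\ref{prop:finite} and Lemma~\ref{lem:tame}, it gives the second part.

\begin{theorem}\label{thm:basic}
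Suppose that the principal block of $A$ is basic. If $w(A)\leq1$, then all of {\rm(a)--(g)} hold. If $w(A)\geq2$, then all of them fail.
\end{theorem}

The quotients constructed above have at most $|\Gamma|$ vertices. Hence, when $w(A)\geq2$, there are infinitely many bricks of one dimension $n\leq|\Gamma|$.

\begin{example}\label{ex:charp}
Let $\operatorname{char}K=p\geq3$ and $\zeta^2=-1$. Let $A$ be generated by $g,x,y$, subject to
\[
g^4=1,\quad gx=\zeta xg,\quad gy=-yg,\quad x^2=y^p=0,\quad xy=yx.
\]
This is a basic Hopf algebra, with $g$ group-like, $y$ primitive and $\Delta(x)=x\otimes1+g^2\otimes x$. Its quiver has vertex set $\mathbb Z/4$ and arrows $i\to i+1$ and $i\to i+2$. The separated quiver is a cycle of length eight, so $A$ is representation-infinite.

The element $y^2$ is central and nilpotent, so it annihilates every brick. The algebra $A/(y^2)$ is self-injective of Loewy length three, so its nonprojective indecomposable modules are annihilated by $\rad^2A$. As in Example~\ref{ex:27}, there are finitely many bricks over $A/\rad^2A$. Hence $A$ is $\tau$-tilting finite.

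For $p=2$, the group algebra of the alternating group of degree four is self-injective of Loewy length three and has the quiver of Example~\ref{ex:27}. It is likewise representation-infinite and $\tau$-tilting finite; see also \cite{HK}.
\end{example}

\section{Further families of Hopf algebras}\label{sec:further}

We now prove Theorem~\ref{main2}. In each case, we show that the conditions (a)--(g) fail unless the principal block is basic.

\subsection{The Chevalley property}
For Hopf algebras with the Chevalley property, finite representation type was characterized, in dual form, in \cite{YLL}. For a simple module $X$, we denote by $\langle X\rangle$ the fusion category which it generates.

\begin{lemma}\label{lem:graded}
Suppose that $A$ has the Chevalley property. Let $X$ be a simple module with $\Ext^1_A(X,K)\neq0$ and $\dim X\geq2$. If $\langle X\rangle$ has a group grading in which $X$ has nontrivial degree, then $A$ satisfies none of {\rm(a)--(g)}.
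\end{lemma}
\begin{proof}
Let $I$ be the set of simple objects of $\langle X\rangle$ of trivial degree, and $I'$ the set of those of the same degree as $X$. These sets are disjoint. For $Y\in I$ and $Z\in I'$, put
\[
m_{YZ}:=[Y\otimes X:Z]=[Y^*\otimes Z:X]=[Z\otimes X^*:Y].
\]
Since $Y^*\otimes Z$ is semisimple,
\begin{equation}\label{eq:arrows}
\dim\Ext^1_A(Z,Y)=\dim\Ext^1_A(Y^*\otimes Z,K)\geq m_{YZ}.
\end{equation}
Counting dimensions gives
\[
\sum_{Z\in I'}m_{YZ}\dim Z=\dim X\dim Y,\qquad
\sum_{Y\in I}m_{YZ}\dim Y=\dim X\dim Z.
\]
Thus the bipartite graph on $I\sqcup I'$ with $m_{YZ}$ edges between $Y$ and $Z$ has the eigenvalue $\dim X\geq2$. It is not a disjoint union of Dynkin diagrams, so it has a Euclidean subgraph.

By \eqref{eq:arrows}, this subgraph underlies a subquiver $Q$ of the quiver of $A$, and $Q$ has no path of length two. In the basic algebra of $A$, factor out all vertices and arrows outside $Q$. The quotient is $KQ$, and Lemma~\ref{lem:tame} applies.
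\end{proof}

We use three properties of nilpotent fusion categories; see \cite{GN}. A fusion subcategory of a nilpotent fusion category is nilpotent. A nontrivial nilpotent fusion category has a faithful grading by a nontrivial group. A fusion category whose Frobenius--Perron dimension is a prime power is nilpotent.

By \cite{EG}, a finite-dimensional triangular Hopf algebra is a Drinfeld twist of a modified supergroup algebra $KG\ltimes\bigwedge V$. Here $G$ is a finite group, $V$ is a $G$-module, and $G$ has a central element $u$ with $u^2=1$ which acts on $V$ as $-1$.

\begin{proposition}\label{prop:chevalley}
The conditions {\rm(a)--(g)} are equivalent if $A$ is triangular, or if $A$ has the Chevalley property and its fusion category of semisimple modules is nilpotent.
\end{proposition}
\begin{proof}
Suppose first that every simple module $X$ with $\Ext^1_A(X,K)\neq0$ is one-dimensional. By dualizing and tensoring with one-dimensional modules, we see that all neighbours of a one-dimensional module in the quiver of $A$ are one-dimensional. Hence the principal block is basic, and Theorem~\ref{thm:basic} applies.

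Otherwise, choose such an $X$ with $\dim X\geq2$. It suffices to find a grading as in Lemma~\ref{lem:graded}. In the nilpotent case, $\langle X\rangle$ has a faithful grading by a nontrivial group, and its generator $X$ has nontrivial degree.

In the triangular case, twisting changes neither the algebra nor its tensor category, so we may assume $A=KG\ltimes\bigwedge V$. The semisimple $A$-modules are the $G$-modules, and they are graded by the eigenvalue of $u$. Since $\Ext^1_A(X,K)\neq0$, the module $X$ is a constituent of $V^*$. Thus $u$ acts on $X$ as $-1$.
\end{proof}

\subsection{Pointed Hopf algebras}
Let $\nu$ be the Nakayama functor, and let $\langle-,-\rangle$ be the bilinear form on $K_0(\proj A)$ given by $\langle[P],[P']\rangle=\dim\Hom_A(P,P')$. The next lemma is the positivity argument of \cite{Hiramae}.

\begin{lemma}\label{lem:isotropic}
If there is a nonzero $\theta\in K_0(\proj A)$ with $\nu\theta=\theta$ and $\langle\theta,\theta\rangle=0$, then {\rm(d)} fails.
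\end{lemma}
\begin{proof}
Let $U$ be a two-term presilting complex of class $\theta$. Since $A$ is self-injective, so is $\nu U$, and Theorem~\ref{thm:DIJ} gives $\nu U\cong U$. By Serre duality,
\[
\Hom(U,U[-1])\cong\Hom(U,\nu U[1])^*=0.
\]
Hence $\langle\theta,\theta\rangle=\dim\End(U)>0$, a contradiction.
\end{proof}

Suppose that $A$ is pointed, with abelian group $G$ of group-like elements. We need two results on its structure.

First, by \cite{Angiono}, $A$ is generated by $G$ and by skew-primitive elements $x_1,\ldots,x_r$. Equivalently, the graded Hopf algebra of the coradical filtration is $\gr A\cong\mathfrak B(V)\#KG$, where $\mathfrak B(V)$ is the Nichols algebra of $V=\bigoplus_iKx_i$. We may choose $x_i$ so that $G$ acts on it by conjugation through a character $\chi_i$. If $g_i\in G$ is its degree, then $\chi_i(g_i)$ has order $N_i>1$. For each $i$, the projection of $\mathfrak B(V)$ onto $\mathfrak B(Kx_i)$ gives an isomorphism of $G$-modules
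\begin{equation}\label{eq:factor}
\mathfrak B(V)\cong L_i\otimes K[x_i]/(x_i^{N_i}),
\end{equation}
where $L_i$ is the space of coinvariants; see \cite{AS} for the background.

Second, finite-dimensional Nichols algebras of diagonal type are rigid \cite{AKM}. That is, a filtered bialgebra in the category of Yetter--Drinfeld modules over $KG$ whose associated graded bialgebra is $\mathfrak B(V)$ is isomorphic to $\mathfrak B(V)$.

\begin{proposition}\label{prop:pointed}
Let $A$ be pointed, and suppose that $G$ is an abelian $\ell$-group for a prime $\ell$. If {\rm(d)} holds, then the principal block of $A$ is basic.
\end{proposition}
\begin{proof}
Let $G_0$ consist of the elements of $G$ which act trivially on all one-dimensional $A$-modules. We claim that $G_0$ is central in $A$.

If not, some $\chi_i$ is nontrivial on $G_0$. Choose $t\in G_0$ such that $\chi_i(t)$ has order $\ell$. For every generator $s$ of $\langle t\rangle$, the scalar $\chi_i(s)$ has order $\ell$, and $\ell$ divides $N_i$. By \eqref{eq:factor},
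\begin{equation}\label{eq:trace}
\tr\bigl(s\mid\mathfrak B(V)\bigr)=0.
\end{equation}
Let $e_\lambda$ be the primitive idempotents of $K\langle t\rangle$, indexed by the characters $\lambda$ of $\langle t\rangle$. Let $f$ be the sum of the generators of $\langle t\rangle$. Then $f=\sum_\lambda f_\lambda e_\lambda$, where the $f_\lambda$ are Ramanujan sums and hence integers. Put
\[
\theta:=\sum_\lambda f_\lambda[Ae_\lambda].
\]
The coefficient of $[P(K)]$ in $\theta$ is the number of generators of $\langle t\rangle$, so $\theta\neq0$.

The Nakayama automorphism defined by an integral multiplies each group-like element by its value under the modular character or the inverse of that character. Since $t\in G_0$, it fixes $t$, and hence each $e_\lambda$. Thus $\nu\theta=\theta$. Furthermore,
\[
\langle\theta,\theta\rangle=\sum_{\lambda,\mu}f_\lambda f_\mu\dim e_\lambda Ae_\mu
=\sum_{s,s'}\tr\bigl(A\to A,\ z\mapsto szs'\bigr),
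\]
where $s$ and $s'$ run through the generators of $\langle t\rangle$. Each trace can be computed on $\gr A$. It is zero if $ss'\neq1$, and equals $|G|\tr(s\mid\mathfrak B(V))$ if $ss'=1$. By \eqref{eq:trace}, we get $\langle\theta,\theta\rangle=0$. This contradicts Lemma~\ref{lem:isotropic}, and the claim follows.

Let $\overline A$ be the quotient Hopf algebra obtained by setting the elements of $G_0$ equal to $1$. Since $G_0$ is central, $\overline A$ is a product of blocks of $A$, and it contains the principal block. It is pointed, with group $\overline G=G/G_0$.

Every algebra homomorphism $\overline A\to K$ annihilates the $x_i$, because $\chi_i\neq1$. It is therefore determined by its restriction to $\overline G$. These restrictions form a group which separates the elements of $\overline G$, so they are all the characters of $\overline G$. Evaluation at them gives a Hopf algebra retraction $\overline A\to K\overline G$.

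Hence $\overline A\cong R\#K\overline G$, where $R$ is the algebra of coinvariants. By \cite{Angiono}, the graded bialgebra of $R$ for the coradical filtration is a Nichols algebra, and by \cite{AKM} so is $R$. In particular, the augmentation ideal of $R$ is nilpotent. It generates a nilpotent ideal of $\overline A$ with commutative quotient $K\overline G$, so $\overline A$ is basic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The first two cases are Proposition~\ref{prop:chevalley}. In the third case, each of (a)--(g) implies (d), by Theorem~\ref{thm:DIJ} and Proposition~\ref{prop:to-d}. If (d) holds, then the principal block is basic by Proposition~\ref{prop:pointed}, and Theorem~\ref{thm:basic} gives all of (a)--(g).
\end{proof}

The proofs also identify the finite cases. A nonsemisimple Hopf algebra in any of these families is $\tau$-tilting finite if and only if $\rad P(K)/\rad^2P(K)$ is one-dimensional.

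\end{document}
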